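\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmone}{Theorem \ref{thm:main}}
\newtheorem*{thmtwo}{Theorem \ref{thm:sharp}}

\newcommand{\pf}{\noindent\textbf{Proof:\ }}
\newcommand{\pbox}{\hfill$\Box$\medskip}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\g}{\mathsf{g}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The stable Nyquist rate for finite Gabor frames]{The stable Nyquist rate for Gabor frames in finite dimensions}
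\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 30H20, 94A20, 11H60}
\keywords{finite Gabor frames, frame bounds, Nyquist rate, flat torus, Bargmann transform, Siegel mean value theorem}

\begin{abstract}
\noindent Any $N$ time-frequency shifts of a suitable window span $\C^N$, so the Nyquist rate of finite Gabor analysis is one, wherever the samples lie. We show that the rate needed for \emph{stable} reconstruction is exactly two. For $N$ large, every set of at least $(2+\varepsilon)N$ points of $\Z_N\times\Z_N$ contains the index set of a Gabor frame with condition number at most $(\log N)^{17}$. On the other hand, for infinitely many $N$ there is a set of more than $2N$ points on which every unit window has lower frame bound below $3N^{-1/2}$. The stable windows are short sums of time-frequency shifts of one Gaussian, and we analyze them with the short-time Fourier transform on flat tori. The main tool is an integral identity, convergent above density two, which recovers a signal inside a gap of the sampling set from redundant samples taken far from that gap.
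\end{abstract}
\maketitle

\section{Introduction}

The \emph{discrete Gabor transform (DGT)} of a signal $\f\in\C^N$ with window $\g\in\C^N$ is
\[
\V_\g\f[k,l]=\sum_{n=0}^{N-1}\f[n]\,\overline{\g[n-k]}\,e^{-2\pi i ln/N},\qquad (k,l)\in\Z_N^2 .
\]
A set $\Lambda\subset\Z_N^2$ gives a \emph{Gabor frame} with window $\g$ and bounds $A,B>0$ if
\begin{equation}\label{eq:frame}
A\|\f\|^2\le\sum_{(k,l)\in\Lambda}|\V_\g\f[k,l]|^2\le B\|\f\|^2,\qquad \f\in\C^N .
\end{equation}
Reconstruction from the samples on $\Lambda$ then amplifies errors by at most $A^{-1/2}$.

Whether some window satisfies \eqref{eq:frame} depends only on the size of $\Lambda$. Lawrence, Pfander and Walnut \cite{LPW} for prime $N$, and Malikiosis \cite{Mal} for all $N$, proved that for almost every window any $N$ points give a basis. Abreu, Balazs, Holighaus, Luef and Speckbacher \cite{ABHLS} extended the DGT to a flat torus and deduced that any $N+1$ points give a frame with a periodized Gaussian; see also \cite{Tes}. This is a finite counterpart of the theorem of Lyubarskii \cite{Lyu} and Seip--Wallst\'en \cite{Seip,SW}, by which a separated set gives a Gaussian Gabor frame for $\mathrm L^2(\R)$ exactly when its lower density exceeds one.

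There is an important difference between the two settings. In $\mathrm L^2(\R)$ the frame property expresses stability. In a fixed finite dimension it only says that the vectors span, and the results above give no useful estimate of $A$. Stability becomes a question about large $N$: \emph{how many samples guarantee a well-conditioned Gabor frame, wherever they lie?}

In this paper we show that the answer is ``more than $2N$''. Above the rate two, every set admits a window whose frame bounds lose only a power of $\log N$. At the rate two and below, some sets lose a power of $N$ for every window. The value two arises twice, for different reasons: as the combined density of a subgroup and its adjoint, and as the threshold for the convergence of a Gaussian integral.

Earlier quantitative work uses random windows. Pfander and Rauhut \cite{PR} showed that any given set of at most $cN/\log N$ points then yields an almost orthonormal system, and \cite{KMR} treats all sufficiently small sets at once. For frames, Salanevich \cite{Sal} and Salanevich and Strachan \cite{SS} study how the bounds depend on the structure of $\Lambda$, in particular for product sets and for random sets; see also the survey \cite{Pfa}. We know of no earlier stability theorem which covers all sets of $CN$ points, for any constant $C$. Our approach starts instead from the toric Bargmann transform of \cite{ABHLS}. It borrows the use of Jensen-type estimates from sampling theory in the Fock space \cite{Lyu,SW}, a variance computation from the geometry of numbers \cite{Sie,Ath}, and the general idea of removing ever sparser exceptional sets from multiscale analysis \cite{FS}. The unstable sets are a rectangular version of the example by which Malikiosis \cite{Mal2} ruled out full spark Gabor frames over $\Z_p\times\Z_p$.

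\section{Overview}

Finite signals are written $\f,\g$, and they are extended $N$-periodically to $\Z$. For a Schwartz function $g$, its sampled periodization is $\mathbf P_Ng[n]=\sum_{j\in\Z}g(n/N+j)$. By a \emph{Gaussian} we mean one of the unit vectors
\[
g_\tau(t)=(2\im\tau)^{1/4}e^{-\pi i\overline\tau t^2},\qquad \im\tau>0,
\]
of $\mathrm L^2(\R)$. The best lower frame bound available on $\Lambda$ is
\[
A(\Lambda)=\max_{\|\g\|=1}\ \min_{\|\f\|=1}\ \sum_{(k,l)\in\Lambda}|\V_\g\f[k,l]|^2 .
\]
Our main result makes no assumption on $\Lambda$ other than its size.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$, $N\ge N_0(\varepsilon)$, and let $\Lambda\subset\Z_N^2$ satisfy $|\Lambda|\ge(2+\varepsilon)N$. Then there are a unit window $\g$ and a subset $\Lambda'\subset\Lambda$ which give a Gabor frame with $B/A\le(\log N)^{17}$. In particular, $A(\Lambda)\ge(\log N)^{-17}$.
\end{theorem}

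The window has the form $\mathbf P_Ng$, where $g$ is a linear combination of at most $2\log N\log\log N$ time-frequency shifts of one Gaussian. Passing to $\Lambda'$ plays the same role as passing to a separated subset in the classical theory.

The constant two cannot be lowered.

\begin{theorem}\label{thm:sharp}
Let $N=n_1n_2$ with $n_1<n_2$ coprime, and let
\[
\Lambda=\big((n_2\Z_N)^2\cup(n_1\Z_N)^2\big)\setminus\{0\}.
\]
Then $|\Lambda|=2N+(n_2-n_1)^2-2$ and $A(\Lambda)\le(n_2-n_1)/n_1$.
\end{theorem}

Together, the two theorems determine the stable Nyquist rate, including the endpoint.

\begin{theorem}\label{thm:rate}
Let $\kappa\ge1$. The following are equivalent:
\begin{enumerate}
\item[1).] For all large $N$, every $\Lambda\subset\Z_N^2$ with $|\Lambda|\ge\kappa N$ has $A(\Lambda)\ge(\log N)^{-17}$.
\item[2).] For all large $N$, every $\Lambda\subset\Z_N^2$ with $|\Lambda|\ge\kappa N$ has $A(\Lambda)\ge3N^{-1/2}$.
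\item[3).] $\kappa>2$.
\end{enumerate}
\end{theorem}

Between the rates one and two, the instability affects only a small fraction of the directions in $\C^N$. A single Gaussian controls all the others, with a bound independent of $N$.

\begin{theorem}\label{thm:bulk}
For $\varepsilon,\delta\in(0,1)$ there is $c(\varepsilon,\delta)>0$ with the following property. If $|\Lambda|\ge(1+\varepsilon)N$, then for some $\tau$ the window $\g=\mathbf P_Ng_\tau/\|\mathbf P_Ng_\tau\|$ satisfies the lower estimate in \eqref{eq:frame} with $A=c(\varepsilon,\delta)$ on a subspace of codimension at most $\delta N$.
\end{theorem}

\begin{remark}
The window in Theorem~\ref{thm:main} has to depend on $\Lambda$. Fix $\kappa\geq 1$ and a unit window $\g$, and let $\f$ be uniformly distributed on the unit sphere. Each of the $N^2$ numbers $|\V_\g\f[k,l]|^2$ is at most $t=2\kappa/N^2$ with probability $1-(1-t)^{N-1}\sim2\kappa/N$. For large $N$ there is therefore a set of $\lceil\kappa N\rceil$ points on which $\g$ has lower bound at most $3\kappa^2/N$.
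\end{remark}

The proof of Theorem~\ref{thm:main} has three steps, which occupy the next three sections. Each Gaussian defines a flat metric on the phase space. In Section~\ref{sec:tori} we choose the Gaussian so that $\Lambda$ is well distributed in this metric outside a small exceptional set. The samples then control the signal except on that set. In Section~\ref{sec:relations} we study the linear relations among the samples. If a small shifted Gaussian is added to the window, these relations cancel the main term and reveal the signal at a distant place. We prove that above density two they do so for a positive proportion of all shifts. In Section~\ref{sec:frames} three groups of such shifts remove the exceptional set entirely. That section also contains the proofs of Theorems~\ref{thm:sharp} and~\ref{thm:rate}.

\section{Gaussian windows on flat tori}\label{sec:tori}

We fix $\varepsilon\in(0,1]$ and $\kappa_0\in\{1,2\}$. The value $\kappa_0=1$ is needed only for Theorem~\ref{thm:bulk}. After discarding points, we may assume that
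\[
\kappa_0+\varepsilon\le\kappa:=|\Lambda|/N\le4 .
\]
We put $b_i=\kappa_0+i\varepsilon/6$ for $i=1,\dots,5$. The letters $c,C$ denote positive constants which depend only on $\varepsilon$ and may change from line to line. We write $B(z,R)$ for an open disc, $E^{+r}$ for the open $r$-neighborhood of $E\subset\C$, and $d\mu$, $d\zeta$, etc.\ for area measure.

\subsection{The toric Bargmann transform}

Following \cite{ABHLS}, we identify $\f$ with the periodic distribution $\varphi=\sum_{n\in\Z}\f[n]\delta_{n/N}$. Its short-time Fourier transform (STFT) with a Schwartz window $g$ is
\[
\V_g\varphi(x,\xi)=\sum_{n\in\Z}\f[n]\,\overline{g(n/N-x)}\,e^{-2\pi i\xi n/N}.
\]
The modulus of this function is periodic with respect to $\Z\times N\Z$, and
\begin{equation}\label{eq:toric}
\V_g\varphi(k/N,l)=\V_{\mathbf P_Ng}\f[k,l],\qquad
\int_0^1\!\!\int_0^N|\V_g\varphi|^2\,d\xi\,dx=N\|\f\|^2\|g\|_2^2 .
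\end{equation}
These are the sampling and Moyal formulas of \cite{ABHLS}. The first follows by grouping the terms modulo $N$, and the second from Parseval's identity in $\xi$.

Let $\mathcal A$ be the space of functions $\Phi(z)=F(z)e^{-\pi|z|^2/2}$ with $F$ entire. For $\Phi\in\mathcal A$ we set
\[
U_\Phi(z,\mu)=e^{-\pi i\im(\overline z\mu)}\Phi(z+\mu)=F(z+\mu)\,e^{-\pi\overline z\mu-\pi(|z|^2+|\mu|^2)/2}.
\]
The \emph{Weyl translation} $\W_z\Phi=U_\Phi(z,\cdot)$ preserves $\mathcal A$ and has inverse $\W_{-z}$. Combining it with the mean value inequality gives
\begin{equation}\label{eq:submean}
|\Phi(z)|^p\le Ct^{-2}\int_{B(z,t)}|\Phi|^p,\qquad 0<t\le1,\quad p=1,2 .
\end{equation}

A \emph{chart} is a real linear map $\iota:\R^2\to\C$ of determinant $-1$. Every chart can be written as
\[
\iota(x,\xi)=e^{i\phi}(\tau x+\xi)/\sqrt{\im\tau},\qquad \phi\in\R,\quad \im\tau>0,
\]
and so it determines a Gaussian $g_\tau$.

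\begin{lemma}\label{lem:bargmann}
For every chart there are a linear map $\f\mapsto\Phi\in\mathcal A$ and windows $g^\mu$, $\mu\in\C$, each a unimodular multiple of a time-frequency shift of $g^0=g_\tau$, such that for every finite sum $g=\sum_\mu\eta_\mu g^\mu$ with real coefficients
\[
|\V_g\varphi(x,\xi)|=\Big|\sum_\mu\eta_\mu U_\Phi(z,\mu)\Big|,\qquad z=\iota(x,\xi).
\]
\end{lemma}

\pf The statement is invariant under rotations, so let $\phi=0$. Expanding the square in the Gaussian gives $\V_{g_\tau}\varphi(x,\xi)=F(z)e^{q(x,\xi)}$, where $q(x,\xi)=\pi i\tau x^2-\pi z^2/2$ and
\[
F(z)=(2\im\tau)^{1/4}e^{\pi z^2/2}\sum_{n\in\Z}\f[n]\,e^{\pi i\tau n^2/N^2-2\pi i\sqrt{\im\tau}\,zn/N}.
\]
Since $\im z=x\sqrt{\im\tau}$, we have $\re q=-\pi|z|^2/2$. Let $\mu=\iota(y,\nu)$ and $h(t)=e^{2\pi i\nu t}g_\tau(t-y)$. Using $2\pi ix(\tau y+\nu)=\pi(z-\overline z)\mu$, we obtain
\[
\V_h\varphi(x,\xi)=e^{2\pi i\nu x}\V_{g_\tau}\varphi(x+y,\xi+\nu)=F(z+\mu)\,e^{q(x,\xi)+q(y,\nu)-\pi\overline z\mu}.
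\]
Thus $g^\mu=e^{i\im q(y,\nu)}h$ satisfies $\V_{g^\mu}\varphi(x,\xi)=e^{i\im q(x,\xi)}U_\Phi(z,\mu)$. The phase factor does not depend on $\mu$.
\pbox

Given a chart, we write
\[
\Gamma=\iota(\Z\times N\Z),\qquad \T=\C/\Gamma,\qquad Z=\{\iota(k/N,l):(k,l)\in\Lambda\}+\Gamma .
\]
The torus $\T$ has area $N$, and the periodic set $Z$ has density $\kappa$. We denote by $\m$ the normalized area on $\T$, and identify $\Gamma$-periodic sets and functions with sets and functions on $\T$. By \eqref{eq:toric}, the function $u=|\Phi|$ is periodic and
\begin{equation}\label{eq:moyal}
\|u\|_{\mathrm L^2(\T)}^2=N\|\f\|^2 .
\end{equation}

\subsection{Choosing the Gaussian at random}

Write $\iota(k/N,l)=N^{-1/2}M_0M(k,l)$, where $M_0$ is a fixed chart and $M\in SL_2(\R)$. The sets $Z$ and $\Gamma$ depend only on the class of $M$ modulo the principal congruence subgroup of level $N$. We draw this class from the invariant probability measure. On average, $Z$ then has the pair statistics of a Poisson process.

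\begin{lemma}\label{lem:siegel}
For every Borel function $\psi\ge0$ on $\C$,
\[
\mathbb E\ \frac1N\sum_{\lambda\in Z/\Gamma}\ \sum_{\lambda'\in Z\setminus\{\lambda\}}\psi(\lambda'-\lambda)=\kappa^2\int_\C\psi .
\]
Consequently, if $S$ is a square and $w$ is uniform on $\T$ given the chart, then $|Z\cap(w+S)|$ has mean and variance $\kappa\operatorname{area}(S)$.
\end{lemma}

\pf Let $\varrho(v)$ count the pairs in $\Lambda^2$ whose difference is $v$ modulo $N$. The double sum equals
\[
\sum_{v\in\Z^2\setminus\{0\}}\varrho(v)\,\psi(N^{-1/2}M_0Mv).
\]
Averaging over the cosets of the congruence subgroup in $SL_2(\Z)$ replaces $\varrho$ by a periodic $SL_2(\Z)$-invariant function with the same mean $|\Lambda|^2/N^2=\kappa^2$. This function takes a constant value $\varrho_n$ on the vectors with greatest common divisor $n$.

Siegel's theorem \cite{Sie} states that the mean of $\sum_{v\ \mathrm{primitive}}h(Mv)$ over $SL_2(\R)/SL_2(\Z)$ is $(6/\pi^2)\int h$. The expectation in the lemma is therefore
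\[
\sum_{n\ge1}\frac{6\varrho_n}{\pi^2n^2}\int_\C\psi .
\]
The vectors with greatest common divisor $n$ have density $6/(\pi^2n^2)$ in $\Z^2$, and these densities add up to one. Hence the sum over $n$ is the mean $\kappa^2$.

Finally, $X=|Z\cap(w+S)|$ has mean $\kappa\operatorname{area}(S)$ in every chart. The choice $\psi(\zeta)=\operatorname{area}(S\cap(S+\zeta))$ gives $\mathbb EX(X-1)=\kappa^2\operatorname{area}(S)^2$.
\pbox

For a large parameter $r$, let $Z(r)$ consist of the points of $Z$ whose distance to every other point of $Z$ is at least $r^{-2/3}$. These sets are periodic and increase with $r$. We call a disc $B(z,R)$ \emph{$r$-rich} if it contains a set $S\subset Z(r)$ with
\begin{equation}\label{eq:rich}
|S|\le13R^2,\qquad \prod_{\lambda\in S}\frac{|\lambda-z|}{R}\le e^{-b_4\pi R^2/2}.
\end{equation}
A point $w$ is \emph{$r$-good} if the disc $B\big(z,r^{-1/3}(r+|z-w|)\big)$ is $r$-rich for every $z\in\C$. The \emph{exceptional set} $E(r)$ is the closure of the set of points which are not $r$-good.

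\begin{lemma}\label{lem:good}
For each $r\ge C$, with probability at least $2/3$ the chart satisfies
\begin{equation}\label{eq:good}
\m\big(E(r)^{+r}\big)\le Cr^{-2/3}.
\end{equation}
\end{lemma}

\pf Since $\int\log^+(1/|\zeta|)\,d\zeta=\pi/2$, there is $\theta=\theta(\varepsilon)>0$ such that
\[
b_5\int_\C\log^+\frac1{|\zeta|+2\theta}\,d\zeta\ge\frac{b_4\pi}2 .
\]
Consider a grid of squares of side $h\in[1,\theta R]$, and suppose that each square contained in $B(z,R)$ has at least $b_5h^2$ points of $Z(r)$. Select $\lceil b_5h^2\rceil\le4h^2$ points from each such square. Comparing $\sum\log(R/|\lambda-z|)$ with the integral above shows that the selected set satisfies \eqref{eq:rich}.

Now let $w\in E(r)^{+r}$. There are $w'$ and $z$ such that $|w-w'|<r$ and $B(z,R)$ is not $r$-rich, where $R=r^{-1/3}(r+|z-w'|)$. Choose $j\ge0$ with $2^jr\le r+|z-w'|<2^{j+1}r$. Then
\[
B(z,R)\subset B(w,2^{j+2}r),\qquad 1\le h_j:=\theta2^jr^{2/3}\le\theta R .
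\]
So some square of the grid $w+h_j\Z^2$ inside $B(w,2^{j+2}r)$ has fewer than $b_5h_j^2\le(\kappa-\varepsilon/6)h_j^2$ points of $Z(r)$. Hence at least one of the following holds for some $j$:
\begin{enumerate}
\item[(i)] one of these squares has fewer than $(\kappa-\varepsilon/12)h_j^2$ points of $Z$;
\item[(ii)] the disc $B(w,2^{j+2}r)$ has more than $\varepsilon h_j^2/12$ points of $Z\setminus Z(r)$.
\end{enumerate}
For each $j$ there are at most $Cr^{2/3}$ squares. By Lemma~\ref{lem:siegel} and Chebyshev's inequality, the set of $w$ satisfying (i) has expected measure at most $Cr^{2/3}\sum_jh_j^{-2}\le Cr^{-2/3}$.

In case (ii), the Hardy--Littlewood maximal function of the counting measure of $Z\setminus Z(r)$ exceeds $cr^{-2/3}$ at $w$. By the weak type inequality for periodic measures, the set of such $w$ has measure at most $Cr^{2/3}$ times the density of $Z\setminus Z(r)$. By Lemma~\ref{lem:siegel}, this density has expectation at most $\kappa^2\pi r^{-4/3}$. Markov's inequality completes the proof.
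\pbox

\section{Linear relations among the samples}\label{sec:relations}

\subsection{A sampling inequality at good points}

\begin{proposition}\label{prop:sampling}
Let $r\ge C$ and suppose that $0$ is $r$-good. If $G$ is entire and $|G(z)|e^{-b_2\pi|z|^2/2}$ is bounded, then
\[
\sup_{z\in\C}|G(z)|e^{-b_3\pi|z|^2/2}\le e^{r^{3/2}}\sup_{\lambda\in Z(r)}|G(\lambda)|e^{-b_2\pi|\lambda|^2/2}.
\]
For any $r$-good point $w$, the same holds with $Z(r)-w$ in place of $Z(r)$.
\end{proposition}

\pf Put $s=r^{-2/3}$. The function $v(z)=|G(z)|e^{-b_3\pi|z|^2/2}$ vanishes at infinity, so it attains its maximum at some point $z$. Let $R=r^{-1/3}(r+|z|)\ge r^{2/3}$, and let $S\subset B(z,R)$ satisfy \eqref{eq:rich}. We claim that
\begin{equation}\label{eq:onescale}
v(z)\le e^{CR^2\log r}\max_{\lambda\in S}v(\lambda).
\end{equation}
Replacing $G(\zeta)$ by $G(\zeta+z)e^{-b_3\pi(\overline z\zeta+|z|^2/2)}$ translates $v$. To prove \eqref{eq:onescale} we may therefore assume that $z=0$, and also that $0\notin S$. Let
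\[
\Pi(\zeta)=\prod_{\lambda\in S}\frac{R(\zeta-\lambda)}{R^2-\overline\lambda\zeta}.
\]
The residue theorem, applied to $G(\zeta)/(\zeta\Pi(\zeta))$ on $B(0,R)$, gives
\[
|G(0)|\le|\Pi(0)|\max_{|\zeta|=R}|G(\zeta)|+\sum_{\lambda\in S}\frac{|\Pi(0)|}{|\lambda\Pi'(\lambda)|}|G(\lambda)| .
\]
By \eqref{eq:rich}, the first term is at most $e^{-(b_4-b_3)\pi R^2/2}v(0)\le v(0)/2$. To estimate the sum, note that
\[
|\Pi(0)|\le\frac{|\lambda|}R,\qquad |\Pi'(\lambda)|\ge\frac1R\prod_{\lambda'\in S\setminus\{\lambda\}}\frac{|\lambda-\lambda'|}{2R}.
\]
By separation, the $k$-th nearest neighbor of $\lambda$ in $S$ is at distance at least $s\sqrt k/5$. With $n=|S|-1$, we conclude that
\[
\frac{|\Pi(0)|}{|\lambda\Pi'(\lambda)|}\le\Big(\frac{10}s\Big)^n\frac{R^n}{\sqrt{n!}}\le\Big(\frac{10}s\Big)^{13R^2}e^{R^2/2}.
\]
Since $|G(\lambda)|\le e^{CR^2}v(\lambda)$, this proves \eqref{eq:onescale}.

We return to the original coordinates. For $\lambda\in S$ we have $|z|\le|\lambda|+R$, and hence $R\le2r^{-1/3}(r+|\lambda|)$. For $r\ge C$ it follows that the exponent in \eqref{eq:onescale} is at most $r^{3/2}+(b_3-b_2)\pi|\lambda|^2/2$, which is the assertion. Only separation and richness were used, so the proof applies to $Z(r)-w$ as well.
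\pbox

Let $u=|\Phi|$ be associated with a signal $\f$, and let $w\notin E(r)$. Applying the proposition to the entire function associated with $\W_w\Phi$, and using $b_2>1$, gives
\[
u(w)^2\le e^{2r^{3/2}}\sum_{\lambda\in Z(r)}u(\lambda)^2e^{-c|\lambda-w|^2}.
\]
After integration over $w$,
\begin{equation}\label{eq:base}
\int_{\T\setminus E(r)}u^2\le Ce^{2r^{3/2}}\sum_{\lambda\in Z(r)/\Gamma}u(\lambda)^2 .
\end{equation}

We now fix $r_*=r_*(\varepsilon)$ so large that Lemma~\ref{lem:good} and Proposition~\ref{prop:sampling} apply for $r\ge r_*$, and that the right side of \eqref{eq:good} is at most $1/2$ for $r=r_*$. \emph{From now on, all charts satisfy \eqref{eq:good} for $r=r_*$.} By Lemma~\ref{lem:good}, we can require \eqref{eq:good} for one further value of $r$ as well. We put $Z_*=Z(r_*)$ and $s_*=r_*^{-2/3}$. The set $Z_*$ is nonempty, periodic and $s_*$-separated. In particular, $\Gamma$ is $s_*$-separated.

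\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:bulk}:} Take $\kappa_0=1$, a number $r\ge r_*$, and a chart satisfying \eqref{eq:good} for this $r$. Let $\g_0=\mathbf P_Ng_\tau$. By \eqref{eq:submean} with $t=s_*/2$ and by \eqref{eq:moyal}, each functional $\f\mapsto\Phi(z)$ has squared norm at most $CN$. Taking $z=0$ shows that $\|\g_0\|^2\le CN$.

Let $C_r$ be the constant $Ce^{2r^{3/2}}$ in \eqref{eq:base}. Let $\f_1,\dots,\f_n$ be an orthonormal basis of the span of the eigenvectors of the frame operator of $(\g_0,\Lambda)$ with eigenvalues at most $N/(2C_r)$. By \eqref{eq:moyal} and \eqref{eq:base}, the corresponding functions satisfy $\int_{E(r)/\Gamma}u_i^2\ge N/2$. Since $\sum_iu_i^2\le CN$ pointwise, we obtain $n\le Cr^{-2/3}N$. Choose $r=r(\varepsilon,\delta)$ so that this is at most $\delta N$. Then $\g_0\ne0$, and $\g_0/\|\g_0\|$ has lower bound $c/C_r$ on the orthogonal complement of the $\f_i$.
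\pbox

\subsection{An integral identity}

For the rest of the paper, $\kappa_0=2$. We first show that there are relations among the samples whose coefficients decay faster than $e^{-\pi|\lambda|^2}$. This is the only place where a density above two is needed.

\begin{lemma}\label{lem:relation}
Let $w$ be $r_*$-good. There are numbers $\beta_\lambda$, $\lambda\in Z_*-w$, such that
\begin{equation}\label{eq:beta}
\sum_\lambda|\beta_\lambda|e^{c|\lambda|^2}\le C,\qquad \max_\lambda|\beta_\lambda|\ge c,
\end{equation}
and $\sum_\lambda\beta_\lambda e^{-\pi|\lambda|^2}G(\lambda)=0$ for every entire $G$ with $G(z)=O(e^{\pi|z|^2})$.
\end{lemma}

\pf Consider the entire functions $H$ such that $H(z)e^{-b_2\pi|z|^2/2}$ vanishes at infinity. By Proposition~\ref{prop:sampling} and Cauchy's estimate,
\[
|H'(0)|\le C\sup_{\lambda\in Z_*-w}|H(\lambda)|e^{-b_2\pi|\lambda|^2/2}.
\]
The Hahn--Banach theorem and the duality $c_0^*=\ell^1$ provide numbers $p_\lambda$ with
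\[
H'(0)=\sum_\lambda p_\lambda H(\lambda),\qquad \sum_\lambda|p_\lambda|e^{b_2\pi|\lambda|^2/2}\le C .
\]
Put $\beta_\lambda=\lambda^2p_\lambda e^{\pi|\lambda|^2}$. The first bound in \eqref{eq:beta} holds because $b_2>2$. The choice $H=z^2G$ gives the relation. The choice $H=z$ gives $\sum p_\lambda\lambda=1$, so the Cauchy--Schwarz inequality yields
\[
\sum|\beta_\lambda|\ge\sum|p_\lambda||\lambda|^2\ge\Big(\sum|p_\lambda|\Big)^{-1}\ge c .
\]
By the first bound in \eqref{eq:beta}, at least half of $\sum|\beta_\lambda|$ comes from a disc $|\lambda|\le C$. This disc contains at most $C$ points of $Z_*-w$, which proves the second bound.
\pbox

The next identity recovers a function of $\mathcal A$, up to an explicit factor, from the values which such relations take on shifted windows.

\begin{lemma}\label{lem:identity}
Let $(\beta_\lambda)$ satisfy the first bound in \eqref{eq:beta}, and let $\Psi(z)=F(z)e^{-\pi|z|^2/2}\in\mathcal A$ satisfy $|\Psi(z)|\le e^{1+|z|}$. For $v\in\C$, put
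\[
R_v(\mu)=\sum_\lambda\beta_\lambda\,e^{-\pi|\lambda|^2/2+\pi\lambda(\overline v-\overline\mu)}\,U_\Psi(\lambda,\mu),\qquad
\Theta_v(\zeta)=\sum_\lambda\beta_\lambda\,e^{\pi\lambda\overline v-\pi\overline\lambda\zeta}.
\]
Then
\begin{equation}\label{eq:identity}
F(\zeta)\,\Theta_v(\zeta)=\int_\C R_v(\mu)\,e^{\pi\zeta\overline\mu-\pi|\mu|^2/2}\,d\mu .
\end{equation}
For $|v|,|\zeta|\le C$, the integrand is bounded by $Ce^{-c|\mu|^2}$.
\end{lemma}

\pf The term with index $\lambda$ in the integrand has modulus at most
\[
|\beta_\lambda|\,e^{-\pi|\lambda+\mu|^2/2}\,|\Psi(\lambda+\mu)|\,e^{\pi|\lambda||v|+\pi|\zeta||\mu|}.
\]
Since $|\lambda|^2+|\lambda+\mu|^2\ge(|\lambda|^2+|\mu|^2)/3$, this gives the stated bound and allows us to integrate term by term. Let $H_\lambda(\mu)=F(\lambda+\mu)e^{-\pi\overline\lambda\mu}$. This function is entire and of growth $O(e^{\pi|\mu|^2/2+|\mu|})$, so the reproducing formula of the Fock space applies to it. The integral of the term with index $\lambda$ is therefore
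\[
\beta_\lambda e^{-\pi|\lambda|^2+\pi\lambda\overline v}\int_\C H_\lambda(\mu)\,e^{\pi(\zeta-\lambda)\overline\mu-\pi|\mu|^2}d\mu
=\beta_\lambda e^{-\pi|\lambda|^2+\pi\lambda\overline v}H_\lambda(\zeta-\lambda).
\]
Finally, $H_\lambda(\zeta-\lambda)=F(\zeta)e^{-\pi\overline\lambda\zeta+\pi|\lambda|^2}$.
\pbox

\subsection{Detecting a signal from a distance}

A \emph{local relation at $y\in\C$} is a sequence $(a_\lambda)_{\lambda\in Z_*}$ such that
\[
|a_\lambda|\le e^{-|\lambda-y|^2},\qquad \sum_\lambda a_\lambda\Phi(\lambda)=0\quad\text{for every bounded }\Phi\in\mathcal A .
\]
The shapes which a signal can have near a point where it is large will be described by the set of \emph{profiles}
\[
\mathcal K=\Big\{\Psi\in\mathcal A:\ \max_{|\zeta|\le1}|\Psi(\zeta)|\ge1,\quad|\Psi(\zeta)|\le e^{1+|\zeta|}\ \text{ for all }\zeta\Big\}.
\]
By Montel's theorem, $\mathcal K$ is compact in the norm $\|\Psi\|_*=\sup_\zeta|\Psi(\zeta)|e^{-2|\zeta|}$.

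Let $z\in\C$, $\Psi\in\mathcal K$ and $\Phi=\W_{-z}\Psi$. We say that $\mu\in\C$ \emph{detects $(z,\Psi)$ at level $t$} if some local relation at $z-\mu$ satisfies
\begin{equation}\label{eq:detect}
\Big|\sum_{\lambda\in Z_*}a_\lambda U_\Phi(\lambda,\mu)\Big|\ge t .
\end{equation}
The set of such $\mu$ is closed, by a diagonal argument and dominated convergence. Since $|U_\Phi(\lambda,\mu)|=|\Psi(\lambda+\mu-z)|$, replacing $\Psi$ by $\Psi'$ changes the left side of \eqref{eq:detect} by at most $C\|\Psi-\Psi'\|_*$.

\begin{proposition}\label{prop:detect}
There is $c_1=c_1(\varepsilon)>0$ with the following property. Let $\mu$ be uniformly distributed on $Q=nQ_0$, where $Q_0$ is a fundamental parallelogram of $\Gamma$ and $n$ is a sufficiently large integer. Then, for all $z\in\C$ and $\Psi\in\mathcal K$, the shift $\mu$ detects $(z,\Psi)$ at level $c_1$ with probability at least $c_1$.
\end{proposition}

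\pf Fix an $r_*$-good point $w$ and take $(\beta_\lambda)$ from Lemma~\ref{lem:relation}. We write the sampling points as $w+\lambda$ and the shift as $z-w+\mu'$. For $v\in\C$, let
\[
a_{w+\lambda}=\beta_\lambda\,e^{-\pi|\lambda|^2/2+\pi\lambda(\overline v-\overline{\mu'})}\,e^{-\pi i\im(\overline w\lambda)}.
\]
Suppose that $\Phi_0\in\mathcal A$ is bounded, and write $\W_w\Phi_0=F_0e^{-\pi|\cdot|^2/2}$. By Lemma~\ref{lem:relation},
\[
\sum_\lambda a_{w+\lambda}\Phi_0(w+\lambda)=\sum_\lambda\beta_\lambda e^{-\pi|\lambda|^2}e^{\pi\lambda(\overline v-\overline{\mu'})}F_0(\lambda)=0 .
\]
As $\pi/2>1$, it follows that for $|v|,|\mu'|\le C$ a fixed multiple $ca$ is a local relation at $w-\mu'$.

Next, let $\Phi=\W_{-z}\Psi$. Expanding the bilinear phase in the definition of $U_\Phi$ gives
\[
e^{-\pi i\im(\overline w\lambda)}U_\Phi(w+\lambda,z-w+\mu')=\chi(\lambda)\chi'(\mu')\,U_\Psi(\lambda,\mu'),
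\]
where $\chi$ and $\chi'$ are unimodular functions depending on $z$ and $w$. Hence
\[
\Big|\sum_\lambda a_{w+\lambda}U_\Phi(w+\lambda,z-w+\mu')\Big|=|R_v(\mu')|,
\]
where $R_v$ and $\Theta_v$ are formed with the coefficients $\chi(\lambda)\beta_\lambda$. These coefficients also satisfy \eqref{eq:beta}.

We claim that the left side of \eqref{eq:identity} is bounded away from zero for suitable $v$ and $\zeta$. The function
\[
v\longmapsto\Theta_v(v)=\sum_\lambda\chi(\lambda)\beta_\lambda e^{2\pi i\im(\lambda\overline v)}
\]
is bounded by $C$. Fix a smooth function $\psi$ supported in $B(0,s_*)$ with $\psi(0)=1$, and write $\psi(\zeta)=\int\widehat\psi(v)e^{2\pi i\im(\zeta\overline v)}dv$. By separation, for every $\lambda_0\in Z_*-w$,
\[
|\beta_{\lambda_0}|=\Big|\sum_\lambda\chi(\lambda)\beta_\lambda\psi(\lambda-\lambda_0)\Big|\le\int_\C|\widehat\psi(v)|\,|\Theta_v(v)|\,dv .
\]
Since $\widehat\psi$ is integrable, \eqref{eq:beta} yields a point $v$ with $|v|\le C$ and $|\Theta_v(v)|\ge c$. The functions $\Theta_v$ obtained in this way, and the functions $F$ associated with $\mathcal K$, lie in compact families of entire functions which depend only on $\varepsilon$ and do not contain zero. A product of two nonzero entire functions is nonzero. By compactness, $|F(\zeta)\Theta_v(\zeta)|\ge c$ for some $|\zeta|\le1$, as claimed.

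By \eqref{eq:identity} and the Gaussian bound on its integrand, $|R_v(\mu')|\ge c$ on a subset of $B(0,C)$ of area at least $c$. Thus the set $S$ of shifts which detect $(z,\Psi)$ at level $c$ satisfies
\[
\operatorname{area}\big(S\cap B(z-w,C)\big)\ge c\qquad\text{for all }w\notin E(r_*).
\]
These points $w$ fill at least half of $z-Q$. Integrating over them gives $\operatorname{area}(S\cap Q^{+C})\ge c\operatorname{area}(Q)$. It remains to observe that $\operatorname{area}(Q^{+C}\setminus Q)=o(\operatorname{area}(Q))$ as $n\to\infty$.
\pbox

\section{Stable finite Gabor frames}\label{sec:frames}

\subsection{Construction of the window}

Let $N$ be large in terms of $\varepsilon$, and put
\[
L=\log N,\qquad \ell=\log L,\qquad \rho=\ell^{3/5},
\]
\[
m_1=\lfloor\ell^{1/10}\rfloor,\qquad m_2=\lfloor\ell^2\rfloor,\qquad m_3=\lfloor\ell L\rfloor .
\]
We fix a chart which satisfies \eqref{eq:good} for $r=r_*$ and for $r=\rho$. Let $Z_0=Z(\rho)\supset Z_*$ and $E_0=E(\rho)$. Choose a finite set $\mathcal N\subset\C$ of representatives for a maximal $1$-separated subset of $\T$. Every point of $\C$ lies within distance $1$ of $\mathcal N+\Gamma$. Since $\Gamma$ is $s_*$-separated, $|\mathcal N|\le CN$.

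We shall choose disjoint sets of shifts $M_1,M_2,M_3\subset\C$ with $|M_j|=m_j$. They determine exceptional sets $E_1,E_2,E_3$ recursively, as follows.
\begin{itemize}
\item A shift $\mu\in M_j$ is \emph{clear} for $z\in\mathcal N$ if
\begin{equation}\label{eq:clear}
z-\mu+\mu'\notin E_{i-1}^{+\rho}\qquad\text{for all }1\le i\le j\text{ and }\mu'\in M_i\setminus\{\mu\}.
\end{equation}
\item A point $z\in\mathcal N$ is \emph{served} at stage $j$ if, for every $\Psi\in\mathcal K$, at least $c_1m_j/8$ elements of $M_j$ are clear for $z$ and detect $(z,\Psi)$ at level $c_1/2$.
\item $E_j$ is the set of points at distance at most $\ell^2+1$ from a $\Gamma$-translate of a point of $\mathcal N$ which is not served at stage $j$.
\end{itemize}
Condition \eqref{eq:clear} says that, at the samples where $\mu$ reveals the signal near $z$, the other shifts of the same and earlier stages only see places where the signal is already under control.

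\begin{lemma}\label{lem:shifts}
The sets $M_1,M_2,M_3$ can be chosen so that $E_3=\emptyset$.
\end{lemma}

\pf Put $\delta_i=\m(E_i^{+\rho})$. Suppose that the earlier stages have been fixed and that $m_i^2\delta_{i-1}=o(1)$ for $1\le i\le j$. This is true for $j=1$, because $\delta_0\le C\ell^{-2/5}$. Let $m=m_j$, and draw the elements $\mu_1,\dots,\mu_m$ of $M_j$ independently and uniformly from the set $Q$ of Proposition~\ref{prop:detect}. Their images in $\T$ are uniform. Almost surely they differ from each other and from the earlier shifts.

Fix $z\in\mathcal N$ and $\Psi\in\mathcal K$. Call $k$ a \emph{candidate} if $\mu_k$ detects $(z,\Psi)$ at level $c_1$ and satisfies \eqref{eq:clear} for all $i<j$. These events are independent, and each has probability at least
\[
c_1-\sum_{i<j}m_i\delta_{i-1}\ge c_1/2 .
\]
By Hoeffding's inequality, there are at least $c_1m/4$ candidates, except with probability $e^{-cm}$.

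Join two distinct indices $k,k'$ by an edge if one of the points $z\pm(\mu_k-\mu_{k'})$ lies in $E_{j-1}^{+\rho}$. An isolated candidate is clear for $z$. If at least $c_1m/8$ vertices are not isolated, then the graph contains a forest with $t=\lceil c_1m/16\rceil$ edges. The differences $\mu_k-\mu_{k'}$ along the edges of a fixed forest are independent and uniform in $\T$. Hence the probability that such a forest is present is at most
\[
\binom m2^t(2\delta_{j-1})^t\le(m^2\delta_{j-1})^t\le e^{-t}.
\]
So, except with probability $2e^{-cm}$, at least $c_1m/8$ shifts are clear for $z$ and detect $(z,\Psi)$ at level $c_1$.

We apply this to all $\Psi$ in a finite net of $(\mathcal K,\|\cdot\|_*)$, so fine that detection at level $c_1$ on the net gives detection at level $c_1/2$ on $\mathcal K$. The size of this net depends only on $\varepsilon$. Thus $z$ is served except with probability $Ce^{-cm_j}$, and we can fix $M_j$ so that at most $CNe^{-cm_j}$ points of $\mathcal N$ are not served. Then
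\[
\delta_j\le C\ell^4e^{-cm_j}.
\]
For $j=1,2$ this implies $m_{j+1}^2\delta_j=o(1)$, so the construction continues. For $j=3$ we have $CNe^{-cm_3}<1$, so every point is served.
\pbox

With these shifts we define the window
\begin{equation}\label{eq:window}
g=g^0+\sum_{j=1}^3\eta_j\sum_{\mu\in M_j}g^\mu,\qquad
\eta_1=L^{-4.2},\quad\eta_2=L^{-6.3},\quad\eta_3=L^{-8.35}.
\end{equation}

\subsection{Sufficiency of rates above two}

We recall the statement to be proved.

\begin{thmone}
Let $\varepsilon>0$, $N\ge N_0(\varepsilon)$, and let $\Lambda\subset\Z_N^2$ satisfy $|\Lambda|\ge(2+\varepsilon)N$. Then there are a unit window $\g$ and a subset $\Lambda'\subset\Lambda$ which give a Gabor frame with $B/A\le(\log N)^{17}$. In particular, $A(\Lambda)\ge(\log N)^{-17}$.
\end{thmone}

\pf We write $X\lesssim Y$ for $X\le L^{o(1)}Y$, where the term $o(1)$ depends only on $\varepsilon$ and $N$. Note that $m_1$, $m_2$, $m_3/L$, $\rho$ and $e^{\rho^{3/2}}$ are all $\lesssim1$, whereas $e^{-\rho^2/4}$ and $e^{-\ell^2/2}$ are smaller than any fixed power of $1/L$.

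Let $\Lambda'$ correspond to $Z_0/\Gamma$, and let $g$ be as in \eqref{eq:window}. Take a signal $\f$, normalized so that $u=|\Phi|$ has norm one in $\mathrm L^2(\T)$. By \eqref{eq:toric} and Lemma~\ref{lem:bargmann}, the moduli of the samples of $\V_{\mathbf P_Ng}\f$ on $\Lambda'$ are the values of the periodic function
\begin{equation}\label{eq:data}
d(\lambda)=\Big|\Phi(\lambda)+\sum_{i=1}^3\eta_i\sum_{\mu\in M_i}U_\Phi(\lambda,\mu)\Big|,\qquad\lambda\in Z_0 .
\end{equation}
Let $\|d\|^2=\sum_{\lambda\in Z_0/\Gamma}d(\lambda)^2$. We shall prove that
\begin{equation}\label{eq:goal}
L^{-8.4}\le\|d\|\lesssim1 .
\end{equation}
By \eqref{eq:moyal}, this gives a frame with $B/A\le L^{16.8+o(1)}\le L^{17}$. After normalizing the window we have $B\ge1$, so the bound on $A(\Lambda)$ follows too.

\smallskip
\emph{Step 1: the main Gaussian.} Since $Z_0$ is $\rho^{-2/3}$-separated, \eqref{eq:submean} implies that
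\[
\sum_{\lambda\in Z_0/\Gamma}u(\lambda+\mu)^2\le C\rho^{4/3}\lesssim1,\qquad\mu\in\C .
\]
As $|U_\Phi(\lambda,\mu)|=u(\lambda+\mu)$, the upper bound in \eqref{eq:goal} follows. For the lower bound, put
\[
\alpha_j=\|u\|_{\mathrm L^2(\T\setminus E_j)},\qquad j=0,1,2,3 .
\]
By Lemma~\ref{lem:shifts}, $\alpha_3=1$. From \eqref{eq:base} and \eqref{eq:data} we obtain
\begin{equation}\label{eq:alpha0}
\alpha_0\lesssim\|d\|+\sum_{i=1}^3\eta_im_i .
\end{equation}

\smallskip
\emph{Step 2: the shifted Gaussians.} We claim that, for $j=1,2,3$,
\begin{equation}\label{eq:alphaj}
\alpha_j\lesssim\eta_j^{-1}\Big(\|d\|+\sum_{1\le i\le j}\eta_im_i\alpha_{i-1}+\sum_{i>j}\eta_im_i\Big)+L^{-100}.
\end{equation}
Fix $j$ and let $\omega(z)=e^{-|z|}$. Define
\[
u_i=u\,\mathbf 1_{\C\setminus E_{i-1}}+e^{-\rho^2/4}u\quad(i\le j),\qquad u_i=u\quad(i>j).
\]
For $\mu\in M_j$ put
\[
H_\mu(z)=\sum_{\lambda\in Z_*}\omega(z-\mu-\lambda)\,d(\lambda)+\sum_{i=1}^3\eta_i\sum_{\mu'\in M_i}(\omega*u_i)(z-\mu+\mu'),
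\]
and let $H=m_j^{-1}\sum_{\mu\in M_j}H_\mu$. The function $H$ is periodic and satisfies $H(z)\le e^{|z-y|}H(y)$ for all $y,z$. By the inequalities of Cauchy--Schwarz and Young,
\[
\|H\|_{\mathrm L^2(\T)}\le C\Big(\|d\|+\sum_{i=1}^3\eta_im_i\|u_i\|_{\mathrm L^2(\T)}\Big).
\]
Hence \eqref{eq:alphaj} will follow from the pointwise estimate
\begin{equation}\label{eq:pointwise}
u(y)\le C\eta_j^{-1}H(y)+Ce^{-\ell^2/2}(\omega^{1/2}*u)(y),\qquad y\notin E_j .
\end{equation}

To prove it, let $z'$ maximize $\zeta\mapsto u(\zeta)e^{-|\zeta-y|}$. Then $u(z')>0$, and
\begin{equation}\label{eq:peak}
u(y)\le u(z')e^{-|z'-y|},\qquad u(z'+\zeta)\le u(z')e^{|\zeta|}\quad(\zeta\in\C).
\end{equation}
After translating $y$ and $z'$ by the same period, there is $z\in\mathcal N$ with $|z-z'|\le1$.

Suppose first that $z$ is not served at stage $j$. Then $|z'-y|\ge\ell^2$, because $y\notin E_j$. By \eqref{eq:peak} and \eqref{eq:submean}, $u(y)$ is bounded by the second term of \eqref{eq:pointwise}.

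Suppose now that $z$ is served. By \eqref{eq:peak}, the function $\Psi=\W_z\Phi/u(z')$ belongs to $\mathcal K$. Let $\mu\in M_j$ be clear for $z$ and detect $(z,\Psi)$ at level $c_1/2$, by means of a local relation $(a_\lambda)$ at $z-\mu$. Apply this relation to the expression inside the modulus in \eqref{eq:data}. Since $\Phi$ is bounded, the term $\Phi(\lambda)$ drops out, and we obtain
\begin{equation}\label{eq:read}
\frac{c_1}2\,\eta_j\,u(z')\le\sum_\lambda|a_\lambda|\,d(\lambda)+\sum_{i=1}^3\eta_i\sum_{\mu'\in M_i\setminus\{\mu\}}\sum_\lambda|a_\lambda|\,u(\lambda+\mu').
\end{equation}
Put $y'=z-\mu+\mu'$. By \eqref{eq:submean} and the separation of $Z_*$,
\[
\sum_\lambda|a_\lambda|\,u(\lambda+\mu')\le C\int_\C e^{-|\zeta-y'|^2/2}u(\zeta)\,d\zeta\le C(\omega*u_i)(y').
\]
For $i>j$ the second inequality is immediate. For $i\le j$ it holds because, by \eqref{eq:clear}, $|\zeta-y'|\ge\rho$ for all $\zeta\in E_{i-1}$. Thus \eqref{eq:read} gives $\eta_ju(z')\le CH_\mu(z)$.

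This is true for at least $c_1m_j/8$ shifts $\mu$, and all the functions $H_\mu$ are nonnegative. Therefore
\[
\eta_ju(z')\le CH(z)\le Ce^{|z'-y|}H(y).
\]
Together with \eqref{eq:peak}, this proves \eqref{eq:pointwise}.

\smallskip
\emph{Step 3: conclusion.} Assume that $\|d\|<L^{-8.4}$. We have
\[
\eta_1m_1\lesssim L^{-4.2},\qquad\eta_2m_2\lesssim L^{-6.3},\qquad\eta_3m_3\lesssim L^{-7.35}.
\]
The estimates \eqref{eq:alpha0} and \eqref{eq:alphaj} give, in turn,
\begin{align*}
\alpha_0&\lesssim L^{-4.2},\\
\alpha_1&\lesssim L^{4.2}\,(L^{-8.4}+L^{-6.3})\lesssim L^{-2.1},\\
\alpha_2&\lesssim L^{6.3}\,(L^{-8.4}+L^{-7.35})\lesssim L^{-1.05},\\
\alpha_3&\lesssim L^{8.35}\,L^{-8.4}=L^{-0.05}.
\end{align*}
For $N\ge N_0(\varepsilon)$ this contradicts $\alpha_3=1$. Hence \eqref{eq:goal} holds.
\pbox

\subsection{Necessity of rates above two}

\begin{thmtwo}
Let $N=n_1n_2$ with $n_1<n_2$ coprime, and let
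\[
\Lambda=\big((n_2\Z_N)^2\cup(n_1\Z_N)^2\big)\setminus\{0\}.
\]
Then $|\Lambda|=2N+(n_2-n_1)^2-2$ and $A(\Lambda)\le(n_2-n_1)/n_1$.
\end{thmtwo}

\pf The two subgroups have orders $n_1^2$ and $n_2^2$ and meet only at $0$. This gives the size of $\Lambda$.

By the Chinese remainder theorem, we may identify $\f$ and $\g$ with $n_1\times n_2$ matrices $X$ and $Y$, equipped with the Hilbert--Schmidt norm. The shifts in $(n_2\Z_N)^2$ act as $Y\mapsto PY$, where $P$ runs through the time-frequency shifts of $\C^{n_1}$. The shifts in $(n_1\Z_N)^2$ act as $Y\mapsto YP^T$, where $P$ runs through those of $\C^{n_2}$. The time-frequency shifts of $\C^n$ form an orthogonal basis of the $n\times n$ matrices, and each has squared norm $n$. Omitting the identity from both bases, we find
\[
\sum_{(k,l)\in\Lambda}|\V_\g\f[k,l]|^2=n_1\dist(XY^*,\C I)^2+n_2\dist(Y^*X,\C I)^2 .
\]
Let $\|Y\|=1$, suppose that $Y$ has rank $n_1$, and take $X=(YY^*)^{-1}Y$. Then $XY^*=I$, while $Y^*X$ is an orthogonal projection of rank $n_1$ in $\C^{n_2}$. The sum therefore equals
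\[
n_2\Big(n_1-\frac{n_1^2}{n_2}\Big)=n_1(n_2-n_1).
\]
On the other hand, $\|X\|\ge\tr(XY^*)=n_1$. So the lower frame bound of $\g$ is at most $(n_2-n_1)/n_1$. Matrices of rank $n_1$ are dense, and the optimal lower bound depends continuously on the window. The estimate thus holds for all unit windows.
\pbox

\noindent\textbf{Proof of Theorem~\ref{thm:rate}:} Theorem~\ref{thm:main} shows that 3) implies 1), and 1) clearly implies 2). Now let $n\ge3$ be odd, and apply Theorem~\ref{thm:sharp} with $n_1=n$ and $n_2=n+2$. We obtain a set with $|\Lambda|=2N+2$ and $A(\Lambda)\le2/n<3N^{-1/2}$. Hence 2) fails for $\kappa\le2$.
\pbox

The sets of Theorem~\ref{thm:sharp} show how much the full spark property leaves out. By \cite{Mal}, any $N$ of their points give a basis for almost every window. Yet for $n_2=n_1+2$, the whole set of $2N+2$ points has condition number at least $\sqrt N/3$ for every window. The exact obstruction which exists over $\Z_p\times\Z_p$ \cite{Mal2} disappears over a cyclic group, but it survives approximately when that group has two coprime factors of nearly equal size. Theorem~\ref{thm:main} shows that no obstruction of polynomial strength exists at any higher density.

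Two questions remain open. First, we have not removed the logarithmic factor from Theorem~\ref{thm:main}. Our exponent is not optimized, but the method needs at least of the order of $\log N$ shifts in its last stage, so a bound independent of $N$ would require another idea. Second, Theorem~\ref{thm:rate} concerns all dimensions at once, and its unstable sets occur for composite $N$. Along the primes, our results place the stable rate between one and two, and we do not know its value.

\begin{thebibliography}{99}

\bibitem{ABHLS}
L.~D. Abreu, P.~Balazs, N.~Holighaus, F.~Luef, and M.~Speckbacher.
\newblock Time-frequency analysis on flat tori and Gabor frames in finite dimensions.
\newblock {\em Appl. Comput. Harmon. Anal.}, 69:101622, 2024. arXiv:2209.04191.

\bibitem{Ath}
J.~S. Athreya.
\newblock Random affine lattices.
\newblock arXiv:1409.6355, 2014.

\bibitem{FS}
J.~Fr\"ohlich and T.~Spencer.
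\newblock Absence of diffusion in the Anderson tight binding model for large disorder or low energy.
\newblock {\em Comm. Math. Phys.}, 88:151--184, 1983.

\bibitem{KMR}
F.~Krahmer, S.~Mendelson, and H.~Rauhut.
\newblock Suprema of chaos processes and the restricted isometry property.
\newblock {\em Comm. Pure Appl. Math.}, 67:1877--1904, 2014.

\bibitem{LPW}
J.~Lawrence, G.~E. Pfander, and D.~Walnut.
\newblock Linear independence of Gabor systems in finite dimensional vector spaces.
\newblock {\em J. Fourier Anal. Appl.}, 11:715--726, 2005.

\bibitem{Lyu}
Y.~I. Lyubarskii.
\newblock Frames in the Bargmann space of entire functions.
\newblock In {\em Entire and Subharmonic Functions}, Adv. Soviet Math. 11, pages 167--180. Amer. Math. Soc., 1992.

\bibitem{Mal}
R.~D. Malikiosis.
\newblock A note on Gabor frames in finite dimensions.
\newblock {\em Appl. Comput. Harmon. Anal.}, 38:318--330, 2015.

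\bibitem{Mal2}
R.~D. Malikiosis.
\newblock Spark deficient Gabor frames.
\newblock {\em Pacific J. Math.}, 294:159--180, 2018.

\bibitem{Pfa}
G.~E. Pfander.
\newblock Gabor frames in finite dimensions.
\newblock In {\em Finite Frames: Theory and Applications}, pages 193--239. Birkh\"auser, 2013.

\bibitem{PR}
G.~E. Pfander and H.~Rauhut.
\newblock Sparsity in time-frequency representations.
\newblock {\em J. Fourier Anal. Appl.}, 16:233--260, 2010.

\bibitem{Sal}
P.~Salanevich.
\newblock Extreme singular values of random time-frequency structured matrices.
\newblock arXiv:1902.01062, 2019.

\bibitem{SS}
P.~Salanevich and N.~Q.~D. Strachan.
\newblock Robustness to noise and erasures of Gabor frames in finite dimensions.
\newblock arXiv:2509.01325, 2025.

\bibitem{Seip}
K.~Seip.
\newblock Density theorems for sampling and interpolation in the Bargmann--Fock space I.
\newblock {\em J. Reine Angew. Math.}, 429:91--106, 1992.

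\bibitem{SW}
K.~Seip and R.~Wallst\'en.
\newblock Density theorems for sampling and interpolation in the Bargmann--Fock space II.
\newblock {\em J. Reine Angew. Math.}, 429:107--113, 1992.

\bibitem{Sie}
C.~L. Siegel.
\newblock A mean value theorem in geometry of numbers.
\newblock {\em Ann. of Math.}, 46:340--347, 1945.

\bibitem{Tes}
J.~Testorf.
\newblock A complex geometric approach to the discrete Gabor transform and localization operators on the flat torus.
\newblock arXiv:2410.15170, 2024.

\end{thebibliography}

\end{document}
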